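\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dom}{\mathcal D}
\newcommand{\ran}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\s}{\stackrel{s}{\to}}
\newcommand{\w}{\stackrel{w}{\to}}
\newcommand{\gsr}{\stackrel{gsr}{\to}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Short proofs for the essential numerical range]{Short proofs for the essential numerical range of unbounded linear operators}
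\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ogli, Marletta and Tretter determined which classical descriptions of the essential numerical range $W_e(T)$ remain valid for an unbounded Hilbert space operator $T$. They also showed that each point of $W_e(T)$ is a limit of eigenvalues in some projection method. We give short proofs of both theorems in full generality. Beyond elementary Hilbert space theory, the proofs use only the Toeplitz--Hausdorff theorem, separation in $\R^3$ and the contraction principle in a disk.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the \emph{essential numerical range} $W_e(T)$ of a linear operator $T$, the set of limits of $\ip{Tx_n}{x_n}$ along weakly null sequences of unit vectors. Our purpose is to give simple proofs of the two central theorems of B\"ogli, Marletta and Tretter \cite{BMT}. The first, \cite[Theorem~3.1]{BMT}, compares $W_e(T)$ with the sets defined by subspaces of finite codimension, by finite rank or compact perturbations, and by orthonormal sequences. The second, \cite[Theorem~6.3]{BMT}, says that projection methods can produce \emph{spectral pollution} at any point of $W_e(T)\setminus\sigma(T)$.

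For bounded operators the concept is due to Stampfli and Williams \cite{SW}, the characterizations to Fillmore, Stampfli and Williams \cite{FSW}, and the connection with spectral pollution to Pokrzywa \cite{Pok} and Descloux \cite{Des}. Levitin and Shargorodsky \cite{LS} treated pollution for unbounded selfadjoint operators. Since \cite{BMT}, the characterizations have been applied to operator pencils \cite{BM}, a fifth one has been studied by Hefti and Tretter \cite{HT}, and Lins \cite{Lins} has generalized one of the preparatory results, on rays in $W_e(T)$, by a new argument. For the two theorems themselves we know of no proofs other than the original ones.

Those proofs begin with the geometry of $W_e(T)$: convexity, non-emptiness and the rays it contains. The hardest case is the one where the numerical range is all of $\C$. It is handled by a lemma on restrictions to hyperplanes, \cite[Lemma~2.7]{BMT}, which for the second theorem is applied in an induction with two families of parameters inside the domain of $T^2$.

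We avoid these steps. If a vector $x_n$ is corrected by a small vector $w_n$ from a fixed finite-dimensional space, the unboundedness of $T$ enters only through the term $\ip{Tx_n}{w_n}$. This term can be made to vanish, because every two-dimensional space contains a unit vector orthogonal to $Tx_n$. That observation produces orthonormal sequences in a few lines, with no distinction of cases. The same term governs spectral pollution, where one explicit formula replaces the induction. Compact perturbations are dealt with by a single separating plane in $\C\times\R$.

Section~\ref{sec:corr} contains the results on corrections. The first theorem is proved in Section~\ref{sec:equiv}, see Theorem~\ref{thm:equiv}, and the second in Section~\ref{sec:proj}, see Theorems~\ref{thm:poll} and~\ref{thm:step}. Section~\ref{sec:trunc} is a supplement on which these proofs do not depend. It shows, by known methods, that pollution cannot occur outside $W_e(T)$ for projection and domain truncation methods. No result of \cite{BMT} is used, and ideas taken from there or elsewhere are identified where they occur. Theorem numbers in \cite{BMT} refer to the arXiv version.

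In what follows $H$ is a separable complex Hilbert space of infinite dimension, with scalar product linear in the first argument and with a fixed orthonormal basis $(b_j)_{j\in\N}$. The linear operator $T$ in $H$ has domain $\dom=\dom(T)$ and range $\ran(T)$; it need not be closable or densely defined. We put $t[x]:=\ip{Tx}{x}$. The numerical range $W(T):=\{t[x]:x\in\dom,\ \|x\|=1\}$ is convex by the Toeplitz--Hausdorff theorem. We write $L(H)$ for the bounded operators on $H$, $\w$ for weak convergence and $\s$ for strong operator convergence. The orthogonal projection onto a closed subspace $V$ is $P_V$, and $T_V:=P_VT|_V$ if $V\subset\dom$. Density in $\dom$ always refers to the norm of $H$.

\section{Corrections of weakly null sequences}\label{sec:corr}

In this section we find out when a sequence that defines a point of $W_e(T)$ can be made orthogonal to given vectors.

\begin{definition}
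A \emph{$\lm$-sequence} for $T$ is a sequence of unit vectors $x_n\in\dom$ with $x_n\w0$ and $t[x_n]\to\lm$. The \emph{essential numerical range} $W_e(T)$ is the set of all $\lm\in\C$ for which a $\lm$-sequence exists.
\end{definition}

Note that $W_e(T)\subset\overline{W(T)}$, and that $W_e(T)\ne\emptyset$ forces $\dim\dom=\infty$.

\begin{lemma}\label{lem:corr}
Let $(x_n)$ be a $\lm$-sequence and let $F\subset\dom$ be a finite-dimensional subspace. If $w_n\in F$ satisfy $w_n\to0$ and $\ip{Tx_n}{w_n}\to0$, then the vectors $(x_n+w_n)/\|x_n+w_n\|$, for large $n$, form a $\lm$-sequence.
\end{lemma}

\begin{proof}
We have $\|x_n+w_n\|\to1$ and $x_n+w_n\w0$. Since $T$ is bounded on $F$, also $Tw_n\to0$, and so
\[
 t[x_n+w_n]=t[x_n]+\ip{Tx_n}{w_n}+\ip{Tw_n}{x_n+w_n}\longrightarrow\lm. \qedhere
\]
\end{proof}

Our first correction is chosen so that $\ip{Tx_n}{w_n}=0$.

\begin{lemma}\label{lem:defl}
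Let $\lm\in W_e(T)$ and $\eps>0$. Then there is a unit vector $e\in\dom$ with
\[
 |t[e]-\lm|<\eps,\qquad \lm\in W_e(T|_{\{e\}^\perp\cap\dom}).
\]
\end{lemma}

\begin{proof}
Let $(x_n)$ be a $\lm$-sequence, and let $F\subset\dom$ be a two-dimensional subspace containing a unit vector $e$ with $|t[e]-\lm|<\eps$. Choose unit vectors $f_n\in F$ with $f_n\perp Tx_n$. After passing to a subsequence, $f_n$ converges to a unit vector $f\in F$. As $t$ is continuous on $F$, we may move $e$ slightly in the unit sphere of $F$ so that, in addition, $\ip fe\ne0$. For large $n$ put
\[
 w_n:=-\frac{\ip{x_n}{e}}{\ip{f_n}{e}}\,f_n .
\]
Then $w_n\to0$, $\ip{Tx_n}{w_n}=0$ and $x_n+w_n\perp e$. Now apply Lemma~\ref{lem:corr}.
\end{proof}

In Lemma~\ref{lem:defl} we were free to move $e$. Orthogonality to prescribed vectors cannot always be achieved, but it fails only if every level set of $t$ is dense in the unit sphere.

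\begin{prop}\label{prop:alt}
Let $(x_n)$ be a $\lm$-sequence and consider the subspace
\[
 \dom_0:=\Big\{v\in\dom:\ \sup_{n}|\ip{Tx_n}{v}|<\infty\Big\}.
\]
\begin{enumerate}[label={\rm\roman*)}]
\item If $\dom_0$ is dense in $\dom$, then $\lm\in W_e(T|_{V^\perp\cap\dom})$ for every finite-dimensional subspace $V\subset H$.
\item If $\dom_0\ne\dom$, then for every $\mu\in\C$ the unit vectors $e\in\dom$ with $t[e]=\mu$ are dense in the unit sphere of $\dom$. In particular, $W(T)=\C$.
\end{enumerate}
\end{prop}

\begin{proof}
i) The subspace $P_V\dom_0$ is dense in the finite-dimensional space $P_V\dom$, hence equal to it. So there is a linear map $S:P_V\dom\to\dom_0$ with $P_VS=I$. The vectors $w_n:=-SP_Vx_n$ tend to $0$, and $x_n+w_n\perp V$. Expanding $w_n$ in a basis of $\ran(S)\subset\dom_0$, we see that $\ip{Tx_n}{w_n}\to0$. Thus Lemma~\ref{lem:corr} applies.

ii) Replacing $T$ by $T-\mu$ does not change $\dom_0$, so we may take $\mu=0$. The complement of the proper subspace $\dom_0$ is dense in $\dom$, and zeros of $t$ can be normalized. It therefore suffices to approximate each $f\in\dom\setminus\dom_0$ by zeros of $t$. Pass to a subsequence along which $a_n:=\ip{Tx_n}{f}$ satisfies $|a_n|\to\infty$, and write
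\[
 t[f+\zeta x_n]=\zeta a_n+g_n(\zeta),\qquad
 g_n(\zeta):=t[f]+\overline\zeta\,\ip{Tf}{x_n}+|\zeta|^2\,t[x_n].
\]
On the disk $|\zeta|\le1$ the functions $g_n$ have a common bound and Lipschitz constant $M$. Once $|a_n|>M$, the map $-g_n/a_n$ is a contraction of this disk into itself. Its fixed point $\zeta_n$ satisfies $t[f+\zeta_nx_n]=0$ and $|\zeta_n|\le M/|a_n|\to0$.
\end{proof}

\begin{rem}
These arguments have precursors in \cite{BMT}. The plan of splitting off one slightly perturbed vector at a time and the correction $x_n-SP_Vx_n$ both occur in the proof of Theorem~3.1 there. Vectors of the form $f+\zeta x_n$ with $\zeta$ of order $1/a_n$ are used in the proof of \cite[Lemma~2.7]{BMT}. What shortens the proofs here is the choice $f_n\perp Tx_n$ and the density statement in~ii).
\end{rem}

\section{Characterizations of $W_e(T)$}\label{sec:equiv}

We come to the first theorem. It contains all assertions of \cite[Theorem~3.1]{BMT}, where the equality $W_{e4}(T)=W_e(T)$ is stated for densely defined $T$.

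\begin{theorem}\label{thm:equiv}
For a linear operator $T$ in $H$ put
\begin{align*}
 W_{e1}(T)&:=\bigcap\big\{\overline{W(T|_{V^\perp\cap\dom})}:\ V\subset H \text{ a finite-dimensional subspace}\big\},\\
 W_{e2}(T)&:=\bigcap\big\{\overline{W(T+K)}:\ K\in L(H) \text{ of finite rank}\big\},\\
 W_{e3}(T)&:=\bigcap\big\{\overline{W(T+K)}:\ K\in L(H) \text{ compact}\big\},\\
 W_{e4}(T)&:=\big\{\lm\in\C:\ t[e_n]\to\lm \text{ for some orthonormal sequence } (e_n)\subset\dom\big\}.
\end{align*}
Then
\begin{equation}\label{eq:equiv}
 W_{e1}(T)\subset W_{e2}(T)=W_{e3}(T)=W_{e4}(T)=W_e(T).
\end{equation}
All five sets coincide if $W(T)\neq\C$ or if $\dom(T)\cap\dom(T^*)$ is dense in $H$.
\end{theorem}

The inclusion in \eqref{eq:equiv} can be strict, see \cite[Example~3.5]{BMT}.

To deal with $W_{e3}(T)$ we need a weak form of the convexity theorem of Au-Yeung and Poon \cite{AP} for three Hermitian forms; compare also \cite[Theorem~2.2]{Lins}. We prove it by rotating a pair of vectors, a device known from rank-one decompositions of matrices \cite{HZ}.

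\begin{lemma}\label{lem:conv}
Let $K\in L(H)$ be selfadjoint and $k[x]:=\ip{Kx}{x}$. Then the set
\[
 C:=\big\{(t[x],r)\in\C\times\R:\ x\in\dom,\ \|x\|=1,\ r\ge k[x]\big\}
\]
has convex closure.
\end{lemma}

\begin{proof}
It is enough to show that $C$ is closed under taking midpoints. For this it suffices that $\frac12(t[x]+t[y],\,k[x]+k[y])\in C$ for all unit vectors $x,y\in\dom$. Subtracting constants from $T$ and $K$ translates $C$, so we may assume that this point is $(0,0)$.

The quadratic form $(\alpha,\beta)\mapsto t[\alpha x+\beta y]$ on $\C^2$ takes opposite values at $(1,0)$ and $(0,1)$. By the Toeplitz--Hausdorff theorem it vanishes at some $(\alpha,\beta)$ with $|\alpha|^2+|\beta|^2=1$. Put
\[
 u:=\alpha x+\beta y,\qquad v:=\overline\beta x-\overline\alpha y .
\]
For every sesquilinear form $q$ on $\dom$ we have $q[u]+q[v]=q[x]+q[y]$, as the mixed terms cancel. Hence
\[
 t[u]=t[v]=0,\qquad k[u]+k[v]=0,\qquad \|u\|^2+\|v\|^2=2 .
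\]
So at least one of $u,v$ is a non-zero vector at which $t=0$ and $k\le0$. Normalizing it gives $(0,0)\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:equiv}}]
\emph{Step $1$: the elementary inclusions.}
If $\lm\in W_{e1}(T)$, there are unit vectors $x_n\in\dom$ orthogonal to $b_1,\dots,b_n$ with $|t[x_n]-\lm|<1/n$. They form a $\lm$-sequence, so $W_{e1}(T)\subset W_e(T)$. Further,
\[
 W_{e4}(T)\subset W_e(T)\subset W_{e3}(T)=W_{e2}(T).
\]
Indeed, orthonormal sequences are weakly null, and a compact operator maps weakly null sequences to null sequences and is a norm limit of finite rank operators.

\emph{Step $2$: $W_e(T)\subset W_{e4}(T)$.}
Let $\lm\in W_e(T)$. Apply Lemma~\ref{lem:defl} repeatedly, the $n$-th time with $\eps=1/n$ to the restriction of $T$ to $\{e_1,\dots,e_{n-1}\}^\perp\cap\dom$. The resulting vectors $e_n$ are orthonormal, and $t[e_n]\to\lm$.

\emph{Step $3$: $W_{e3}(T)\subset W_e(T)$.}
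If $\dim\dom<\infty$, then $W(T)$ is bounded and $W(T+nP_{\dom})=W(T)+n$, so $W_{e3}(T)=\emptyset$. Suppose that $\dim\dom=\infty$ and $\lm\notin W_e(T)$. As in \cite{BMT}, we detect weak convergence by a positive compact operator: for $K:=\sum_j2^{-j}\ip{\cdot}{b_j}b_j$, a sequence of unit vectors $x_n$ is weakly null if and only if $k[x_n]\to0$. Therefore $(\lm,0)\notin\overline C$. By Lemma~\ref{lem:conv} a plane separates this point strictly from $\overline C$, that is, there are $\omega\in\C$ and $c\in\R$ with
\[
 \re\big(\omega\,(t[x]-\lm)\big)+c\,k[x]\ge1,\qquad x\in\dom,\ \|x\|=1 .
\]
Here $\omega\ne0$, because $k$ tends to $0$ along an orthonormal sequence in $\dom$. So $W(T+c\,\omega^{-1}K)$ lies in the closed half-plane $\{z:\re(\omega(z-\lm))\ge1\}$, and $\lm\notin W_{e3}(T)$. This proves \eqref{eq:equiv}.

\emph{Step $4$: the last assertion.}
Let $(x_n)$ be a $\lm$-sequence. If $W(T)\ne\C$, then $\dom_0=\dom$ by Proposition~\ref{prop:alt}~ii). If $\dom(T)\cap\dom(T^*)$ is dense, then so is $\dom_0$, which contains it. In both cases Proposition~\ref{prop:alt}~i) gives $\lm\in W_{e1}(T)$.
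\end{proof}

\begin{rem}\label{rem:geom}
Several facts that serve as input in \cite{BMT} now become consequences. The set $W_e(T)=W_{e3}(T)$ is closed and convex. If $W(T)=\C$, then no $W(T+K)$ with bounded $K$ lies in a half-plane, and so $W_e(T)=\C$.
\end{rem}

\section{Application I: Spurious eigenvalues of projection methods}\label{sec:proj}

The second theorem is \cite[Theorem~6.3]{BMT}. It holds at every point of $W_e(T)$, and the resolvent set of $T$ may be empty.

\begin{theorem}\label{thm:poll}
Let $T$ be densely defined and $\lm\in W_e(T)$. Then there are finite-dimensional subspaces $H_n\subset\dom$ with $P_{H_n}\s I$ and $\dist(\lm,\sigma(T_{H_n}))\to0$.
\end{theorem}

We deduce it from a more precise statement, corresponding to \cite[Theorem~6.7]{BMT}: any given trial space needs only to be tilted slightly and enlarged by one vector. As in \cite[Lemma~6.6]{BMT}, the new vector is chosen to make the compression triangular.

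\begin{theorem}\label{thm:step}
Let $\lm\in W_e(T)$, $\eps>0$, and let $V\subset\dom$ be a finite-dimensional subspace. Then there are a finite-dimensional subspace $\widetilde V\subset\dom$ and a unit vector $e\in\dom$ such that
\begin{equation}\label{eq:step}
 \|P_{\widetilde V}-P_V\|<\eps,\qquad e\perp\widetilde V+T\widetilde V,\qquad |t[e]-\lm|<\eps .
\end{equation}
If $W_{e1}(T)=W_e(T)$, one can take $\widetilde V=V$. If $W_{e1}(T)\ne W_e(T)$, or if $\lm$ is an interior point of $W_e(T)$, one can achieve $t[e]=\lm$.
\end{theorem}

\begin{proof}
Put $U:=V+TV$. Suppose first that $W_{e1}(T)=W_e(T)$. Then the closure of the convex set $W(T|_{U^\perp\cap\dom})$ contains $W_e(T)$, so the set itself contains the interior of $W_e(T)$. All claims follow with $\widetilde V=V$ and a suitable $e\in U^\perp\cap\dom$.

Now suppose that $W_{e1}(T)\ne W_e(T)$. The spaces $U$ and $\widetilde V+T\widetilde V$ do not change when $T$ is replaced by $T-\lm$, so we may take $\lm=0$. Since $\dim\dom=\infty$, there is a unit vector $f\in U^\perp\cap\dom$. If $f\perp\ran(T)$, then $\widetilde V:=V$ and $e:=f$ have the required properties. Otherwise fix $z\in\dom$ with $\ip{Tz}{f}\ne0$.

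By Proposition~\ref{prop:alt}~i), a sequence that defines a point of $W_e(T)\setminus W_{e1}(T)$ has $\dom_0\ne\dom$. Hence part~ii) provides unit vectors $e_n\in\dom$ with $t[e_n]=0$ and $e_n\to f$. For large $n$ define linear maps $L_n,J_n:V\to\dom$ by
\[
 L_nv:=v-\frac{\ip{Tv}{e_n}}{\ip{Tz}{e_n}}\,z,\qquad
 J_nv:=L_nv-\ip{L_nv}{e_n}\,e_n .
\]
By construction $J_nv\perp e_n$ and $TL_nv\perp e_n$. Since $Te_n\perp e_n$, also $TJ_nv\perp e_n$. From $e_n\to f$ and $f\perp V+TV$ we get $L_nv\to v$ and then $J_nv\to v$ for all $v\in V$. The Gram--Schmidt process, applied to the image of an orthonormal basis of $V$, shows that $\|P_{J_nV}-P_V\|\to0$. So we may take $\widetilde V:=J_nV$ and $e:=e_n$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:poll}}]
Take any finite-dimensional subspaces $V_n\subset\dom$ with $P_{V_n}\s I$ and any positive $\eps_n\to0$. Let $\widetilde V_n$ and $e_n$ be given by Theorem~\ref{thm:step} for $V_n$ and $\eps_n$. By \eqref{eq:step},
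\[
 T_{H_n}=\begin{pmatrix}T_{\widetilde V_n}&*\\0&t[e_n]\end{pmatrix}
 \quad\text{in}\quad H_n:=\widetilde V_n\oplus\operatorname{span}\{e_n\}.
\]
Thus $t[e_n]\in\sigma(T_{H_n})$ and $t[e_n]\to\lm$. Finally, for every $x\in H$,
\[
 \|x-P_{H_n}x\|\le\|x-P_{\widetilde V_n}x\|\le\|x-P_{V_n}x\|+\eps_n\|x\|\longrightarrow0. \qedhere
\]
\end{proof}

The wording of \cite[Theorem~6.7]{BMT} has $t[e_n]=\lm$ for all $\lm\in W_e(T)\setminus\sigma(T)$. The next example shows that at boundary points of $W_e(T)$ this has to be read as $t[e_n]\to\lm$.

\begin{example}
Define $T\in L(H)$ by $Tb_j:=((-1)^j+\mathrm i/j)\,b_j$, $j\ge1$. Then $0\notin\sigma(T)$, and $(b_{2n}+b_{2n+1})/\sqrt2$ is a $0$-sequence. But $\im t[x]>0$ for all $x\ne0$, so no compression of $T$ has the eigenvalue $0$.
\end{example}

\section{Application II: Confinement of pollution and domain truncation}\label{sec:trunc}

For completeness we add the converse results \cite[Theorems~6.1 and~7.1]{BMT}, which together with Theorem~\ref{thm:poll} show that $W_e(T)$ is the optimal enclosure for pollution. We claim no new idea here. The proof combines C\'ea's lemma with the weak compactness argument behind \cite[Theorem~2.3]{Boe} and the approximation used in \cite[Section~5]{BMT}.

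Let $T_n$ be operators in closed subspaces $H_n\subset H$ with $P_n:=P_{H_n}\s I$. We write $T_n\gsr T$ if $(T_n-\lm_0)^{-1}P_n\s(T-\lm_0)^{-1}$ for some $\lm_0$ in the resolvent sets of $T$ and of almost all $T_n$. By $W_e((T_n))$ we mean the set of limits of $\ip{T_nx_n}{x_n}$, taken along subsequences, with unit vectors $x_n\in\dom(T_n)$ such that $x_n\w0$. We consider two settings.
\begin{enumerate}[label={\rm(\alph*)}]
\item The spaces $H_n\subset\dom$ are finite-dimensional, $T_n=T_{H_n}$, and $T_n\gsr T$.
\item $H=L^2(\R^d)$ and $H_n=L^2(\Omega_n)$, with bounded open sets $\Omega_n$ increasing to $\R^d$. The $m$-sectorial operators $T$ and $T_n$ are associated with a closed sectorial form $a$ with domain $H^m(\R^d)$, $m\ge1$, and with its restriction to $H_0^m(\Omega_n)$.
\end{enumerate}
For strongly elliptic forms on $H^m(\R^d)$, the hypothesis on $a$ in (b) is G\aa rding's inequality.

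\begin{theorem}\label{thm:conf}
In setting {\rm(b)} the $T_n$ have compact resolvents, $T_n\gsr T$ and $T_n^*\gsr T^*$. In both settings:
\begin{enumerate}[label={\rm\roman*)}]
\item $W_e((T_n))=W_e(T)$;
\item every accumulation point of a sequence $\lm_n\in\sigma(T_n)$ lies in $\sigma(T)\cup W_e(T)$;
\item if $\lm\notin W_e(T)$ is an isolated point of $\sigma(T)$, then $\dist(\lm,\sigma(T_n))\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (b), the closed graph theorem shows that the form norm is equivalent to the Sobolev norm $\|\cdot\|_m$. So $a_0:=a-\lm_0$ is bounded and coercive on $H^m(\R^d)$ for some real $\lm_0$, and the resolvents of $T_n$ are compact by Rellich's theorem. For $g\in H$, let $u:=(T-\lm_0)^{-1}g$ and $u_n:=(T_n-\lm_0)^{-1}P_ng$. For all $v\in H_0^m(\Omega_n)$ we have $a_0(u-u_n,v)=0$ and hence, with constants $c,c'>0$,
\[
 c\,\|u-u_n\|_m^2\le|a_0(u-u_n,u-v)|\le c'\|u-u_n\|_m\|u-v\|_m .
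\]
Since $C_0^\infty(\R^d)$ is dense in $H^m(\R^d)$, it follows that $u_n\to u$. Thus $T_n\gsr T$, and the adjoint form gives $T_n^*\gsr T^*$.

i) For unit vectors $y_n\w0$ in $\dom(T_n)$ or in $\dom(T_n^*)$, every limit of $\ip{T_ny_n}{y_n}$ or of $\ip{y_n}{T_n^*y_n}$, respectively, lies in $W_e(T)$. Indeed, these numbers equal $t[y_n]$ in (a). In (b) they equal $a[y_n]$, and $\dom$ is a core of $a$ \cite[Theorem~VI.2.1]{Kato}. In particular, $W_e((T_n))\subset W_e(T)$. For $x\in\dom$, the vectors $x^{(n)}:=(T_n-\lm_0)^{-1}P_n(T-\lm_0)x$ satisfy
\begin{equation}\label{eq:graph}
 x^{(n)}\to x,\qquad T_nx^{(n)}\to Tx .
\end{equation}
Applying this to each term of a $\lm$-sequence and taking a diagonal sequence gives the reverse inclusion.

ii) Let $\Gamma$ be a compact set disjoint from $\sigma(T)\cup W_e(T)$. We claim that, for some $M$ and all large $n$,
\begin{equation}\label{eq:res}
 \Gamma\cap\sigma(T_n)=\emptyset,\qquad \|(T_n-\mu)^{-1}\|\le M,\quad\mu\in\Gamma .
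\end{equation}
Suppose not. The spectrum of $T_n^*$ consists of eigenvalues, so along a subsequence there are $\mu_n\to\mu\in\Gamma$ and unit vectors $y_n\w y$ with $(T_n^*-\overline{\mu_n})y_n\to0$. By \eqref{eq:graph},
\[
 \ip{(T-\mu)x}{y}=\lim\ip{(T_n-\mu_n)x^{(n)}}{y_n}=0,\qquad x\in\dom .
\]
As $T-\mu$ is onto, $y=0$. But then $\mu=\lim\ip{y_n}{T_n^*y_n}\in W_e(T)$, a contradiction. The set $\sigma(T)\cup W_e(T)$ is closed by Remark~\ref{rem:geom}, so ii) follows by taking small disks for $\Gamma$.

iii) Let $B$ be any closed disk about $\lm$ that meets $\sigma(T)\cup W_e(T)$ only in $\lm$, and take $\Gamma=\partial B$. Suppose that $B\cap\sigma(T_n)=\emptyset$ for infinitely many $n$. For these $n$ the maximum principle extends the bound in \eqref{eq:res} to $B$. Then \eqref{eq:graph} yields $\|x\|\le M\|(T-\mu)x\|$ for $x\in\dom$ and $\mu\in B$. This contradicts $\|(T-\mu)^{-1}\|\ge|\mu-\lm|^{-1}$ as $\mu\to\lm$.
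\end{proof}

\end{document}
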